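\documentclass[prd,aps,fleqn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{$S$-Matrix Elements at Poles of Arbitrary Order\\ in General Gauges and Renormalization Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Lehmann-Symanzik-Zimmermann reduction to mixed fields of any spin whose propagators have poles of arbitrary order and degeneracy. The $S$-matrix elements of a group of poles are amputated Green functions evaluated at a mass matrix. Under the usual analyticity assumptions we show, to all orders, that this matrix and these elements are independent of the gauge, the renormalization scheme and the choice of fields, up to one change of basis. They remain regular when poles merge with each other or with ghost poles. We also determine the pole structures that a given number of open decay channels allows.
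\end{abstract}

\maketitle

Renormalized Green functions depend on the scheme, on the gauge, and on the fields in which the Lagrangian is written. The Lehmann-Symanzik-Zimmermann (LSZ) reduction \cite{lsz} removes this dependence. In the on-shell scheme the reduction is built into the renormalization conditions. In a scheme such as $\overline{MS}$ it is a separate step, and for mixed fields it requires the residues of a matrix of propagators.

Luo \cite{luo} gave these residues for spins $0$, $1/2$ and $1$ in an arbitrary scheme, in terms of the determinant and the cofactors of the one-particle-irreducible (1PI) two-point matrix. His formulas apply at a simple zero of the determinant. Mixed unstable fermions and scalars were later treated in \cite{kniehl,fw}. The most general prescription known to us is that of Lewandowski \cite{lew1,lew2,lew3}, which covers the same spins, linear covariant gauges, and degenerate masses. It assumes that the mass-squared matrix has no nontrivial Jordan block at the pole, and that the pole masses and eigenvectors are power series in the loop expansion. The gauge independence of simple poles and of their residues was studied to all orders in \cite{gg,gks}.

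These restrictions matter for unstable particles whose mass differences are comparable to their widths. Two such poles can merge into a double pole \cite{double}. This happens, for example, at the points of maximal resonant CP violation in Higgs mixing \cite{pilaftsis}. The individual residues diverge as such a point is approached, and the prescriptions above do not apply at the point itself. As we shall see, an exact degeneracy must be of this kind whenever there are more degenerate particles than open decay channels.

In this note we give a reduction that makes no assumption about the order or the degeneracy of the poles, and that holds for any spin. All poles in a disc of the $p^2$ plane are treated together and are described by a mass matrix $M$. The $S$-matrix elements are obtained by substituting $M$ for $p^2$ in the amputated Green functions. We prove that they give the complete pole part of the Green functions, that they are independent of gauge, scheme and choice of fields, and that amplitudes factorize into them at a resonance. We then show that, with $c$ open channels, a complex pole has at most $c$ Jordan blocks, and that every such structure occurs to all orders in a renormalizable theory.

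Two of our tools are known. The description of the pole part of an inverse matrix function goes back to Keldysh \cite{keldysh}, and Shabaev used contour integrals of Green functions to define effective Hamiltonians for quasi-degenerate atomic levels \cite{shabaev}. Similar expansions have been applied to double poles in black-hole scattering \cite{moh}. We also use the recursive construction of tree amplitudes \cite{bg}, applied to the 1PI action as in \cite{arv}. The new step is to carry out this recursion modulo the characteristic polynomials of the mass matrices. This gives Ward and gauge-independence identities on a matrix-valued mass shell.

We begin with the input. Let $\phi$ denote all fields other than the ghosts and the gauge-fixing multipliers $B$. They are taken to be Hermitian, to belong to finite-dimensional Lorentz representations, and to be measured from the vacuum. In a linear covariant gauge, the renormalized 1PI action at vanishing ghost fields is
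\be
\Gamma=\Gamma_0[\phi]+B\cdot F\phi+\tfrac12 B\cdot\xi B ,
\ee
where $X\cdot Y=\int X(-p)^TY(p)$. Put $\cE[\phi]=\delta\Gamma_0/\delta\phi$, so that $\cE[0]=0$. Let $\lambda$ label a smooth family of descriptions of one physical theory. We use the two identities
\be
(R[\phi]\theta)\cdot\cE[\phi]=0\quad\hbox{for all }\theta,\qquad
\partial_\lambda\Gamma_0=\Lambda[\phi]\cdot\cE[\phi],\qquad \Lambda[0]=0,
\label{input}
\ee
in which the Taylor coefficients of $R[\phi]$ and $\Lambda[\phi]$ are Lorentz covariant 1PI functions.

The first is the Slavnov-Taylor identity \cite{zj}, differentiated once with respect to the ghost and evaluated at vanishing ghosts and $B$. For a change of $F$ or $\xi$, the second is the Nielsen identity \cite{nielsen,gg}, evaluated in the same way. The condition $\Lambda[0]=0$ says that the vacuum is carried along with $\lambda$. For a change of scheme the second identity holds with a linear $\Lambda$. For a local redefinition of the fields, $\Lambda$ is the 1PI insertion of their variation \cite{vlt}. Thus we assume an anomaly-free theory and a scheme that respects its gauge symmetry. Without gauge symmetry, $R$, $F$ and $B$ are absent.

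Write $\Gamma_0=\frac12\phi\cdot K\phi+\cdots$ and $R=R[0]$, and let $\Lambda_1$ be the linear part of $\Lambda$. With the notation $\bar X(p)=X(-p)^T$, the lowest orders of Eq.~(\ref{input}) are
\be
KR=0,\qquad \bar RK=0,\qquad \partial_\lambda K=\bar\Lambda_1K+K\Lambda_1 .
\label{linear}
\ee
These matrices are sums of covariant polynomials in $p$ times functions of $p^2$, so they are covariant under the complex Lorentz group. That group contains $p\to-p$, which acts on a field of type $(A,A')$ as $\Theta=(-1)^{2A}$. Hence $K(-p)=\Theta K(p)\Theta$. Statistics gives $K(-p)^T=\sigma K(p)$, with $\sigma=1$ for bosons and $\sigma=-1$ for fermions. Together these imply $(\Theta K)^T=\sigma\,\Theta K$.

Choose a closed disc $D$ in $s=p^2$, on the sheet that contains the poles of interest, and the standard momentum $k(s)=(\sqrt{s+\kappa^2},0,0,\kappa)$. The constant $\kappa$ is such that the square root is holomorphic on $D$. We take $\kappa=0$ unless $D$ contains the origin. Let $\cO$ be the ring of functions holomorphic near $D$. We assume that $K$, $R$ and $\Lambda_1$ at momentum $k(s)$ have entries in $\cO$, and that $R$ has maximal rank throughout $D$.

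Since $\cO$ is a principal ideal domain, matrices over it have a Smith normal form. In particular, $R$ can be completed to a square matrix $(Q,R)$ that is invertible on $D$. Put $\bar Q=Q^T\Theta$ and define the reduced inverse propagator
\be
H(s)=\bar QKQ,\qquad H^T=\sigma H .
\ee
We assume that $H$ and the ghost matrix $FR$ are invertible on the boundary circle of $D$. Nothing is assumed about their zeros inside it.\footnote{Our arguments apply both to exact functions and to formal series in the loop-counting parameter $\hbar$ with holomorphic coefficients. For formal series, ``invertible'' means invertible at tree level, and integrals are taken order by order.}

Up to a factor of $i$, the full propagator $\Delta$ gives the solution $\phi=\Delta j$ of
\be
K\phi+\bar FB=j,\qquad F\phi+\xi B=0 .
\ee
Applying $\bar R$ to the first equation gives
\be
\overline{FR}\,B=\bar Rj .
\label{B}
\ee
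For a conserved source, $\bar Rj=0$, we therefore have $B=0$. Writing $\phi$ in terms of $Q$ and $R$ and applying $\bar Q$, we find
\be
\Delta j=QH^{-1}\bar Qj+R\theta,\qquad \theta=-(FR)^{-1}FQH^{-1}\bar Qj .
\label{prop}
\ee
The ghost poles occur only in $\theta$.

We next describe the poles of $H^{-1}$. Let $H$ have size $m$, and let $\oint$ denote the integral $\oint ds/2\pi i$ around $D$. Define
\be
V=\cO^m/H\cO^m,\qquad \langle f,g\rangle=\oint f^TH^{-1}g .
\ee
By the Smith form, $V$ has dimension $r$, the number of zeros of $\det H$ in $D$ counted with multiplicity. The bilinear form is well defined on $V$ and has symmetry $\sigma$. It is also nondegenerate. Indeed, if $\langle f,g\rangle=0$ for all $f$, then all moments of $H^{-1}g$ vanish, so $H^{-1}g$ is holomorphic and $g\in H\cO^m$.

Let the columns of an $m\times r$ matrix $e$ over $\cO$ represent a basis of $V$.\footnote{For formal series, take a basis of the tree-level space. The equation $f=ev+Hh$, with $v$ independent of $s$, can then be solved order by order, and the solution is unique.} Put
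\be
\eta=\langle e,e\rangle,\qquad M=\eta^{-1}\langle e,se\rangle,\qquad N=\oint H^{-1}e .
\label{data}
\ee
The coordinates of $g$ in this basis are $\eta^{-1}\langle e,g\rangle$, so $M$ is the matrix of multiplication by $s$ on $V$. By the Smith form again, its eigenvalues are the zeros of $\det H$ in $D$. The order of each pole of $H^{-1}$ is the size of the largest Jordan block of $M$ at that point.

The pole part of a function $X$ is $\cP X(s)=\oint X(z)/(s-z)$, with the integral over $z$ and with $s$ outside $D$. Multiplication by $1/(s-z)$ acts on $V$ as $(s-M)^{-1}$. Hence
\be
\cP\,(f^TH^{-1}g)=\langle f,e\rangle\,(s-M)^{-1}\eta^{-1}\langle e,g\rangle .
\label{pole}
\ee
In particular,
\be
\cP\,(H^{-1}e)=N(s-M)^{-1},\qquad
\cP\,H^{-1}=\sigma N(s-M)^{-1}\eta^{-1}N^T .
\label{two}
\ee

Now consider $n\ge3$ external legs, each with its own disc $D_i$ and its own $Q_i$, $H_i$, $M_i$, $N_i$. All momenta are incoming. We write them as $p_i=L_ik(s_i)$, where the complex Lorentz transformations $L_i$ depend holomorphically on $s_1,\dots,s_n$ and are such that $\sum_ip_i=0$. The remaining kinematic variables, such as the total energy and the angles, are held fixed. Wave functions and sources are defined at $k(s_i)$ and carried to $p_i$ by $L_i$, which we leave implicit. For a set $I$ of legs, put $p_I=\sum_{i\in I}p_i$.

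The amputated connected function $T(u_1,\dots,u_n)$ is the sum of tree graphs with the vertices of $\Gamma_0$ and internal lines $-\Delta$, contracted with wave functions $u_i$. We assume that the following are holomorphic on the product of the discs: the vertices of $\Gamma_0$, $R[\phi]$ and $\Lambda[\phi]$, and the propagators $\Delta(p_I)$ and $(FR)^{-1}(p_I)$ for $2\le|I|\le n-2$. This is the usual requirement that the external poles be separated from thresholds and from other singularities. As in \cite{lew1}, infrared singularities must be absent or regulated.

For $f_i\in\cO^{m_i}$, define the $S$-matrix element
\be
S(f_1,\dots,f_n)=\oint\cdots\oint T(u_1,\dots,u_n),\qquad u_i=Q_iH_i^{-1}f_i .
\label{S}
\ee
It vanishes if some $f_i$ lies in $H_i\cO^{m_i}$, because the integrand is then holomorphic in $s_i$. So $S$ is a multilinear form on $V_1\times\cdots\times V_n$. To evaluate it, expand $T(Q_1,\dots,Q_n)=\sum t_{l_1\cdots l_n}\prod_i(s_i-c_i)^{l_i}$ about the centers $c_i$ of the discs. By Eq.~(\ref{two}), the components of $S$ in the bases $e_i$ are
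\be
S=\sum_{l_1,\dots,l_n}t_{l_1\cdots l_n}\big(N_1(M_1-c_1)^{l_1},\dots,N_n(M_n-c_n)^{l_n}\big).
\label{shell}
\ee
Thus $S$ is the amputated function with $N_i$ attached to each leg and with $M_i$ substituted for $p_i^2$. If the $M_i$ are diagonal and the bases are normalized, this is the ordinary LSZ rule.

The properties of $S$ follow from a Ward identity. Let $d_i(s_i)=\det(s_i-M_i)$. Write $X\equiv0$ if $X=\sum_id_iX_i$ with holomorphic $X_i$. In that case
\be
\oint\cdots\oint \frac{X}{d_1\cdots d_n}=0 .
\label{null}
\ee
By the Cayley-Hamilton theorem $d_i$ annihilates $V_i$, so $U_i=d_iu_i$ is holomorphic. The function $Ku_i$ is holomorphic too, since $\bar QKu_i=f_i$ and $\bar RKu_i=0$. Hence $KU_i\equiv0$.

Take any holomorphic $U_i$ with $KU_i\equiv0$. Introduce parameters $\epsilon_i$ with $\epsilon_i^2=0$, anticommuting for fermionic legs, and set
\be
\phi=\sum_{1\le|I|\le n-2}\epsilon_I\,\phi_I\,e^{-ip_I\cdot x},\qquad \epsilon_I=\prod_{i\in I}\epsilon_i .
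\ee
All fermionic signs arise from ordering the $\epsilon_i$, and we suppress them. The coefficient of $\epsilon_I$ in $\cE[\phi]$ is $\cE_I=K\phi_I+J_I$, where the current $J_I$ involves only the $\phi_{I'}$ with $I'$ a proper subset of $I$. Define
\be
\phi_{\{i\}}=U_i,\qquad \phi_I=-\Delta(p_I)J_I\quad(2\le|I|\le n-2).
\ee
This recursion generates each tree once. Denoting complements by $I^c$, we therefore have, for any leg $i$,
\be
T(U_1,\dots,U_n)=U_i\cdot J_{\{i\}^c}=U_i\cdot\cE_{\{i\}^c}.
\label{root}
\ee

We claim that
\be
\cE_I\equiv0\quad(|I|\le n-2),\qquad \bar R(p_I)J_I\equiv0\quad(|I|\le n-1).
\label{eom}
\ee
For $|I|=1$ this is the hypothesis on the $U_i$. Suppose it holds for all proper subsets of $I$. The coefficient of $\epsilon_I$ in the first identity of Eq.~(\ref{input}) expresses $\bar R\cE_I$ as a combination of the $\cE_{I'}$ of those subsets, with holomorphic coefficients. So $\bar RJ_I=\bar R\cE_I\equiv0$. If $|I|\le n-2$, the definition of $\phi_I$ gives $\cE_I=-\bar FB_I$, where $\overline{FR}\,B_I=-\bar RJ_I$ by Eq.~(\ref{B}). The ghost matrix is invertible at $p_I$, so $B_I\equiv0$ and $\cE_I\equiv0$. This completes the induction.

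Equations (\ref{root}) and (\ref{eom}) give the Ward identity
\be
T(U_1,\dots,U_n)\equiv0\qquad\hbox{if some }U_i=R\theta_i .
\label{ward}
\ee
A pure-gauge leg satisfies $KU_i=0$ exactly. Its $d_i$ may therefore be omitted from the definition of $\equiv$ in the whole argument. In particular, $T=0$ if all legs are pure gauge.

The reduction formula follows. Up to a power of $i$, the connected Green function with conserved holomorphic sources $j_i$ is $G=T(\Delta j_1,\dots,\Delta j_n)$. Insert Eq.~(\ref{prop}) on every leg, and consider a term in which a nonempty set $Z$ of legs is pure gauge. The factors $\theta_i$, $i\in Z$, depend only on the corresponding $s_i$. What multiplies them is $X/\prod_{l\notin Z}d_l$, and by Eq.~(\ref{ward}) $X$ is a combination of the $d_l$ with $l\notin Z$. The term is thus a sum of pieces, each holomorphic in at least one $s_l$, and it is annihilated by $\cP_1\cdots\cP_n$. Only the term without pure-gauge legs survives, and
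\be
\cP_1\cdots\cP_n\,G=S\big((s_1-M_1)^{-1}v_1,\dots,(s_n-M_n)^{-1}v_n\big),
\label{LSZ}
\ee
where $v_i$ is the class of $\bar Q_ij_i$ in $V_i$. Every class arises from some conserved source, so the pole parts of the Green functions also determine $S$. The ghost poles drop out of Eq.~(\ref{LSZ}) even when they coincide with eigenvalues of the $M_i$.

We now prove invariance. A change of basis in $V$ by a constant matrix $g$ acts as
\be
\eta\to g^T\eta g,\qquad M\to g^{-1}Mg,\qquad S\to Sg\quad\hbox{on each leg of that kind}.
\label{basis}
\ee
Any other choice of $Q$ has the form $Q'=QX+RY$, with $X$ and $Y$ holomorphic and $X$ invertible. Then $H'=X^THX$. With $e'=X^Te$, the matrices $\eta$ and $M$ are unchanged, and the wave function changes by $RYX^{-1}H^{-1}e$. By Eqs.~(\ref{ward}) and (\ref{null}), $S$ is unchanged too.

Next let $\lambda$ vary over an interval on which the analyticity assumptions hold. Solve $\partial_\lambda A=A\Lambda_1$ with $A(0)=1$. The matrix $A$ is covariant, holomorphic and invertible, and Eq.~(\ref{linear}) gives
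\be
K(\lambda)=\bar A\,K(0)\,A .
\ee
The holomorphic null vectors of $K(0)$ are exactly the vectors $R(0)\theta$. Hence $AR(\lambda)=R(0)Y$, and $Y$ is invertible because $R(\lambda)$ has maximal rank. We may therefore choose $Q(\lambda)=A^{-1}Q(0)$ and keep $e$ fixed. With this choice $H$, $\eta$, $M$ and the $d_i$ do not depend on $\lambda$, and
\be
\partial_\lambda U_i=-\Lambda_1U_i .
\label{transport}
\ee

Let $W$ be the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\Gamma_0[\phi]$. Since $\epsilon_n^2=0$, we have $W=\sum_{I\ni n}\phi_I\cdot\cE_{I^c}$. By Eq.~(\ref{eom}), only the term $I=\{n\}$ can fail to be $\equiv0$. So $W\equiv T(U_1,\dots,U_n)$, and $S=\oint\cdots\oint W/(d_1\cdots d_n)$ for every $\lambda$. The second identity of Eq.~(\ref{input}) gives
\be
\partial_\lambda W=\sum_I\big(\partial_\lambda\phi_I+\Lambda[\phi]_I\big)\cdot\cE_{I^c}.
\ee
The term with $I$ empty vanishes because $\Lambda[0]=0$. The terms with $|I|=1$ vanish by Eq.~(\ref{transport}). The terms with $2\le|I|\le n-1$ are $\equiv0$ by Eq.~(\ref{eom}), and the term with $|I|=n$ vanishes because $\cE[0]=0$. Equation (\ref{null}) now gives $\partial_\lambda S=0$.

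We conclude that {\em $\eta$, $M$ and all the $S$-matrix elements are independent of the gauge, the renormalization scheme and the choice of fields, up to one change of basis (\ref{basis}) for each disc.} The change of basis is the same for all processes. In particular, the characteristic polynomial and the Jordan form of $M$ are physical.

Unstable particles are observed as resonances, so we should check that Eq.~(\ref{S}) gives their production and decay amplitudes. Let an internal momentum be $p_I=k(s)$, with $s$ in a disc $D$ that contains poles, and let all other internal lines be regular. Choose the kinematics so that the momenta in $I$ depend only on $s$ and on the $s_i$ with $i\in I$, and likewise for $I^c$. The trees that contain this line sum to $-J_{I^c}\cdot\Delta(p_I)J_I$, and the others are holomorphic in $s$.

Divide each current by the $d_i$ of its own legs and integrate over their $s_i$. The induction that gave Eq.~(\ref{eom}) applies to each side separately, so the resulting sources $j$ and $j'$ are exactly conserved. By Eq.~(\ref{prop}), the singular term is then $-(Q^Tj')^TH^{-1}\bar Qj$. Equation (\ref{pole}) gives, up to the sign from ordering fermions,
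\be
\cP\,S=-\,S'\,(s-M)^{-1}\eta^{-1}\,S''^{\,T}.
\label{fact}
\ee
Here $S'=\langle Q^Tj',e\rangle$ and $S''=\langle\bar Qj,e\rangle$ are the elements (\ref{S}) of the two subprocesses, each with one additional leg in $D$.

The quantities in Eqs.~(\ref{data}) and (\ref{S}) are integrals over fixed circles. Suppose the parameters of the theory vary without a zero of $\det H$ crossing a circle. Then $r$ is constant, and $e$ remains a basis as long as $\det\eta\ne0$. So $\eta$, $M$, $N$ and $S$ are locally as smooth in the parameters as the 1PI functions are. {\em No singularity arises when poles meet inside a disc.} The divergences of the individual LSZ factors come only from diagonalizing $M$.

To compute these quantities for particular fields, take a disc that excludes the origin and work in the rest frame. Rotations commute with $\Theta$, and $Q$ can be chosen separately for each spin $j$. Then
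\be
H=\bigoplus_jH_j(s)\otimes C_j ,
\ee
where $C_j$ is the invariant bilinear form on spin $j$. Both $C_j^T=(-1)^{2j}C_j$ and $\sigma=(-1)^{2j}$, so every $H_j$ is a complex symmetric matrix. Apply Eq.~(\ref{data}) to $H_j$ and replace $e$ by $e\eta^{-1/2}$, with a symmetric square root. For every spin, with or without parity violation, we obtain
\be
\cP\,H_j^{-1}=N(s-M)^{-1}N^T,\qquad M^T=M .
\label{sym}
\ee
The remaining freedom in Eq.~(\ref{basis}) is a complex orthogonal matrix. For $r=1$, $NN^T$ is the adjugate of $H_j$ divided by the derivative of its determinant, which is the formula of \cite{luo}.

For scalar fields, $H_0=s-m^2-\Sigma(s)$ in a basis where the tree-level action is canonical and $m^2$ is diagonal. Let $a,b$ label the fields whose tree-level masses lie in $D$, and let $l$ label the others. Take $e$ to consist of the unit vectors of the former. Write $X[a,b]=\big(X(m_a^2)-X(m_b^2)\big)/(m_a^2-m_b^2)$, which is the derivative when the masses are equal. Expanding $H_0^{-1}$ on the circle gives $\eta_{ab}=\delta_{ab}+\Sigma_{ab}[a,b]$ to first order. After normalization, to the same order,
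\be
\begin{aligned}
M_{ab}&=m_a^2\delta_{ab}+\tfrac12\big(\Sigma_{ab}(m_a^2)+\Sigma_{ab}(m_b^2)\big),\\
N_{ba}&=\delta_{ba}+\tfrac12\Sigma_{ba}[a,b],\qquad N_{la}=\frac{\Sigma_{la}(m_a^2)}{m_a^2-m_l^2},\\
S_a&=\sum_bT_b(m_a^2)N_{ba}+\sum_lT_l(m_a^2)N_{la}+\sum_bT_b[a,b]\,\big(M_{ba}-m_a^2\delta_{ba}\big).
\end{aligned}
\label{oneloop}
\ee
In the last line the other legs have already been reduced. These expressions have no singularity at $m_a=m_b$, and by the preceding argument none appears at any higher order.

At a double pole, $M=\bar s+\nu$ with $\nu\ne0$ and $\nu^2=0$. Equation (\ref{shell}) becomes
\be
S=T(\bar s)N+T'(\bar s)N\nu .
\ee
The derivative term cannot be omitted. A nonlinear field redefinition can shift $T$ by $y^TH_0(s)$, with an arbitrary vector $y$. For $r=2$, the matrix $N$ has rank two in perturbation theory, while the kernel of $H_0(\bar s)$ has dimension one. The first term alone therefore depends on the choice of fields.

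For vector fields, the gauge parameters have spin zero, so $H_1$ is the transverse 1PI matrix. The spin-0 sector contains the time components of the vectors together with the scalars. The vector part of $R$ is proportional to $p^\mu(1+O(\hbar))$, so we may let $Q$ select the scalars alone. Then $H_0$ is the scalar 1PI matrix without its gauge-fixing terms.

It was found in \cite{lew3} that the massive physical scalar poles are the zeros of the determinant of this matrix. The wave functions given there have longitudinal vector components, and they contain the inverse of a matrix that is singular at the ghost masses. They differ from ours by a term $R\theta$, which Eq.~(\ref{ward}) removes. No vector-scalar mixing function is therefore needed on an external scalar leg, and physical poles need not be told from ghost poles by their positions.

For spin-$1/2$ fermions, write each Dirac field as two Majorana fields. In the notation of \cite{luo}, the 1PI function is $(\gamma\cdot p\,\Pi^L-\Sigma^L)P_L+(\gamma\cdot p\,\Pi^R-\Sigma^R)P_R$. In the rest frame it gives
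\be
H_{1/2}=\begin{pmatrix}-\Sigma^L&\sqrt s\,\Pi^R\\ \sqrt s\,\Pi^L&-\Sigma^R\end{pmatrix},\qquad
\Pi^R=(\Pi^L)^T,\qquad (\Sigma^{L,R})^T=\Sigma^{L,R}.
\ee
For each tree-level mass $m_a>0$ with $m_a^2$ in $D$, one can take $e_a=(1,1)^T/(2\sqrt{m_a})$ in the corresponding flavor. Equation (\ref{sym}) then yields the left- and right-handed factors together, including their relative phase.

Higher spins are treated in the same way. Each Majorana vector-spinor contributes two rows to $H_{3/2}$, and each symmetric tensor contributes one row to $H_2$. Their gauge parameters have lower spin, so $Q=1$ in these blocks.

It remains to ask which Jordan forms occur. Consider a theory with a positive-definite Hilbert space, and a disc centered on a positive real interval that is free of thresholds. Suppose that on this interval the fields create $c$ continuum channels of spin $j$, with partial waves counted separately. Then {\em at each complex pole $\bar s$, the matrix $M$ of spin $j$ has at most $c$ Jordan blocks.}

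To see this, let $G_+=H_j^{-1}$ be the propagator continued through the interval from above. Let $G_-$ be the propagator on the physical sheet in the lower half of the disc, where it is holomorphic by the spectral representation. On the interval, $G_+-G_-$ is proportional to the spectral density, which is a sum over $c$ channels and has rank at most $c$. Its minors of size $c+1$ therefore vanish identically.

Now let $\cO$ be the ring of germs at $\bar s$. The part of $V$ at $\bar s$ is isomorphic to
\be
(G_+\cO^m+\cO^m)/\cO^m=\big((G_+-G_-)\cO^m+\cO^m\big)/\cO^m .
\ee
The module $(G_+-G_-)\cO^m$ is free of rank at most $c$. So this part of $V$ has at most $c$ generators, which means at most $c$ Jordan blocks. A coincidence of $r$ poles is consequently a pole of order at least $r/c$. For $c=1$ this is familiar from potential scattering \cite{hjm}.

Conversely, {\em every Jordan form with at most $c$ blocks occurs, to all orders in $\hbar$, in a renormalizable theory with at most $c$ open channels.} It is enough to construct one block of size $q$ with one channel, at a prescribed position. Decoupled copies then give the general case. Take real scalars $\phi_1,\dots,\phi_q$ with squared masses $m^2+\hbar y_a$, a real scalar $\chi$ of pole mass $\mu$, and
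\be
{\cal L}_{int}=-\tfrac12\sum_ag_a\phi_a\chi^2-\frac{g_4}{4!}\chi^4,\qquad 2\mu<m<4\mu .
\ee
Here $g_4$ is large enough for the vacuum to be stable. The only open channel near $m^2$ is $\chi\chi$. Choose the counterterms to cancel the tadpoles and the real part of the one-loop self-energy at $m^2$. Equation (\ref{oneloop}) gives $M=m^2+\hbar X$, where
\be
X={\rm diag}(y)-i\gamma\gamma^T+O(\hbar),\qquad
\gamma_a=g_a\left(\frac{\sqrt{1-4\mu^2/m^2}}{32\pi}\right)^{1/2}.
\ee
The higher coefficients of $X$ are polynomials in $y$ and $\gamma$. At $\hbar=0$,
\be
\det(x-X)=P_1(x)+iP_2(x),\qquad P_1=\prod_a(x-y_a),\qquad \frac{P_2}{P_1}=\sum_a\frac{\gamma_a^2}{x-y_a}.
\ee
Fix $b>0$ and choose
\be
y_a=b\cot\vartheta_a,\qquad \gamma_a^2=\frac{b}{q\sin^2\vartheta_a},\qquad \vartheta_a=\frac{(2a-1)\pi}{2q}.
\label{point}
\ee
Then $P_1+iP_2=(x+ib)^q$. Indeed, for $x=b\cot\vartheta$, the ratio of the imaginary to the real part of $(x+ib)^q$ is $\tan q\vartheta$, whose poles and residues in $x$ are those in Eq.~(\ref{point}).

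The $y_a$ are distinct and the $\gamma_a$ are nonzero. Near this point the $y_a$ are smooth functions of the coefficients of $P_1$, and $\gamma_a^2=P_2(y_a)/P_1'(y_a)$. So the map from $(y,\gamma)$ to the $2q$ real coefficients of $P_1$ and $P_2$ has an invertible Jacobian. The equation $\det(x-X)=(x+ib)^q$ can therefore be solved order by order, with real series $y(\hbar)$ and $\gamma(\hbar)$.

The matrix $X+ib$ is then nilpotent. At $\hbar=0$ it differs from the invertible matrix ${\rm diag}(y)+ib$ by a matrix of rank one, so one of its minors of size $q-1$ is a nonzero series. Hence, over formal Laurent series in $\hbar$, $M$ is a single Jordan block of size $q$ at $m^2-i\hbar b$. By the invariance proved above, no change of scheme or of fields removes it.

In summary, Eqs.~(\ref{data}) and (\ref{shell}) give the $S$-matrix elements of mixed fields of any spin at poles of any order and degeneracy. They are the coefficients of the pole parts of Green functions, Eq.~(\ref{LSZ}), and of resonant amplitudes, Eq.~(\ref{fact}). They do not depend on the gauge, the scheme or the choice of fields, and they stay regular when poles collide. The derivation uses only the identities (\ref{input}) and analyticity near the poles. It does not cover poles that lie on thresholds or that become infrared branch points. The procedure should be useful for nearly degenerate Higgs bosons and heavy neutrinos, where it avoids the divergent factors of the individual poles.

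\begin{thebibliography}{99}
\bibitem{lsz} H.~Lehmann, K.~Symanzik and W.~Zimmermann, Nuovo Cim. {\bf 1}, 205 (1955).
\bibitem{luo} M.~Luo, hep-ph/0310094.
\bibitem{kniehl} B.~A.~Kniehl and A.~Sirlin, arXiv:1201.4333; B.~A.~Kniehl, arXiv:1308.3140.
\bibitem{fw} E.~Fuchs and G.~Weiglein, arXiv:1610.06193.
\bibitem{lew1} A.~Lewandowski, arXiv:1710.07165.
\bibitem{lew2} A.~Lewandowski, arXiv:1803.11434.
\bibitem{lew3} A.~Lewandowski, arXiv:1903.09670.
\bibitem{gg} P.~Gambino and P.~A.~Grassi, hep-ph/9907254.
\bibitem{gks} P.~A.~Grassi, B.~A.~Kniehl and A.~Sirlin, hep-ph/0109228; for stable particles see also W.~Kummer, hep-th/0104123.
\bibitem{double} M.~L.~Goldberger and K.~M.~Watson, Phys. Rev. {\bf 136}, B1472 (1964); J.~S.~Bell and C.~J.~Goebel, Phys. Rev. {\bf 138}, B1198 (1965).
\bibitem{pilaftsis} A.~Pilaftsis, hep-ph/9702393.
\bibitem{keldysh} M.~V.~Keldysh, Dokl. Akad. Nauk SSSR {\bf 77}, 11 (1951); I.~C.~Gohberg and E.~I.~Sigal, Math. USSR Sb. {\bf 13}, 603 (1971); W.-J.~Beyn, Linear Algebra Appl. {\bf 436}, 3839 (2012).
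\bibitem{shabaev} V.~M.~Shabaev, Phys. Rep. {\bf 356}, 119 (2002), physics/0009018.
\bibitem{moh} O.~Morikawa, S.~Ogawa and T.~Hirose, arXiv:2608.14752.
\bibitem{bg} F.~A.~Berends and W.~T.~Giele, Nucl. Phys. {\bf B306}, 759 (1988); A.~A.~Rosly and K.~G.~Selivanov, Phys. Lett. {\bf B399}, 135 (1997).
\bibitem{arv} A.~S.~Arvanitakis, arXiv:1903.05643.
\bibitem{zj} J.~Zinn-Justin, Lect. Notes Phys. {\bf 37}, 1 (1975); C.~Becchi, A.~Rouet and R.~Stora, Ann. Phys. {\bf 98}, 287 (1976).
\bibitem{nielsen} N.~K.~Nielsen, Nucl. Phys. {\bf B101}, 173 (1975); H.~Kluberg-Stern and J.-B.~Zuber, Phys. Rev. {\bf D12}, 467 (1975); O.~Piguet and K.~Sibold, Nucl. Phys. {\bf B253}, 517 (1985).
\bibitem{vlt} B.~L.~Voronov, P.~M.~Lavrov and I.~V.~Tyutin, Sov. J. Nucl. Phys. {\bf 36}, 292 (1982).
\bibitem{hjm} E.~Hern\'andez, A.~J\'auregui and A.~Mondrag\'on, quant-ph/0204084.
\end{thebibliography}

\end{document}
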